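\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\pe}{\textnormal{poly}(1/\e)}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\qmax}{q_{\max}}

\title{Optimal Online Machine Covering with Polynomial Migration,\\ and the Price of Departures}
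\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine covering with migration, jobs are assigned to $m$ identical machines so as to maximize the minimum load. The arrival of a job of size $p$ permits the reassignment of jobs of total size $\beta p$, where $\beta$ is the \emph{migration factor}. Let $\rho^*$ be the infimum of the competitive ratios attainable with a constant migration factor, however large. It is known that $17/16\le\rho^*\le 4/3$.

We prove that polynomial migration is enough to approach this optimum: for every $\e>0$ there is a $(\rho^*+\e)$-competitive algorithm with migration factor $\pe$. The corresponding statement for makespan minimization is known to be false. We then determine the order of the migration needed when jobs may also depart. In that model every $R$-competitive algorithm has migration factor at least $H_m/R-1$, where $H_m$ is the $m$-th harmonic number, while ratio $\rho^*+\e$ is attainable with migration factor $\pe\cdot\log m$. The optimal migration factor is thus $\Theta(\log m)$ for every fixed ratio above $\rho^*$.
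\end{abstract}

\section{Introduction}

An instance of the \emph{machine covering problem} consists of $m$ identical machines and a set of jobs, job $j$ having size $p_j>0$. The goal is to distribute the jobs so that the smallest total size on a machine is as large as possible. Offline, the problem has a polynomial-time approximation scheme. If the jobs arrive online and decisions are final, no deterministic algorithm has competitive ratio below $m$~\cite{W97}.

\paragraph*{\textbf{Dynamic model.}} We work in the bounded migration model of Sanders, Sivadasan and Skutella~\cite{SSS09}. An algorithm has \emph{migration factor} $\beta$ if, whenever a job $j$ arrives, the jobs it moves to other machines have total size at most $\beta p_j$. In the model \emph{with departures}, jobs may also leave, and the departure of $j$ grants the same budget $\beta p_j$. Unused budget is lost. An algorithm is $\rho$-competitive if after every event its minimum load is at least $1/\rho$ times the optimum for the jobs present. All algorithms in this paper are deterministic. We write
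\[
\rho^*=\inf\{\rho:\text{for arrivals only, some $\rho$-competitive algorithm has a constant migration factor}\}.
\]

\paragraph*{\textbf{Related Work.}} A central question in this model is whether the best attainable ratio can be approached within $\e$ using a migration factor polynomial in $1/\e$. For bin packing, where the best asymptotic ratio is $1$~\cite{EL09}, Jansen and Klein~\cite{JK13} showed that it can. For makespan minimization, Sanders et al.~\cite{SSS09} obtained ratio $1+\e$ with migration factor $2^{\tilde O(1/\e)}$ and asked for a polynomial bound. Deppert, Fischer, Mathwieser and Verschae~\cite{DFMV26} recently showed that $2^{\Omega(1/\e)}$ is necessary.

For machine covering, Sanders et al.~\cite{SSS09} obtained ratio $2$ with migration factor $1$, and Skutella and Verschae~\cite{SV16} proved $\rho^*\ge 20/19$. Our starting point is the work of G\'alvez, Soto and Verschae~\cite{GSV}. They raised the lower bound to $\rho^*\ge 17/16$ and gave an online version of the LPT rule with ratio $4/3+\e$ and migration factor $\tilde O(1/\e^3)$. To our knowledge these are still the best published bounds (see~\cite{DFMV26}).

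Departures were treated by Skutella and Verschae~\cite{SV16} in the amortized model, where unused budget can be saved. There, ratio $1+\e$ is possible with a migration factor depending only on $\e$. For our model with departures we know of no earlier lower bound beyond $17/16$.

\paragraph*{\textbf{Our Contribution.}} We answer the question above for machine covering. Our main result is a $(\rho^*+\e)$-competitive algorithm with migration factor $\pe$ (Theorem~\ref{thm:main}). It runs in polynomial time for fixed $\e$ and does not need to know $\rho^*$.

The proof uses the lower bound $17/16$ as a resource. Since we only aim at ratio $\rho\ge 17/16$, an optimal schedule has a constant margin over our requirements. Because of this margin, damaged machines can be repaired by looking at a \emph{constant} number of size classes, and in constant dimension the Steinitz lemma gives exchanges of polynomial size. However, the schedule must meet requirements at many load levels, and a repair at one level harms the higher ones. We pay for this harm in advance by moving a small fraction of the machines towards a better schedule. The margin also lets us group the levels into a constant number of bands, so the cost is multiplied by $\pe$ only a constant number of times.

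We then turn to departures. We show that every $R$-competitive algorithm has migration factor at least $H_m/R-1$ (Theorem~\ref{thm:lower}). In particular, constant migration gives no constant ratio, in contrast both to the arrival-only model and to the amortized model. The logarithm is the only loss: ratio $\rho^*+\e$ is attainable with migration factor $\pe\cdot\log m$ (Theorem~\ref{thm:dynamic}).

We do not determine the value of $\rho^*$. Appendix~\ref{app} verifies that $\rho^*\le5/4$, so our ratio is strictly better than that of online LPT. The exponent in $\pe$ is a large absolute constant, which we have not optimized.

Several ingredients come from earlier work. The rounding is that of~\cite{GSV}, and Lemma~\ref{lm:necessary} is the general form of the lower bound argument of~\cite{SV16,GSV}. Our use of the Steinitz lemma follows Eisenbrand and Weismantel~\cite{EW20}. Taking a short step towards a better fractional solution and then rounding is an idea of Jansen and Klein~\cite{JK13}. Harmonic lower bounds for machine covering appear, in a model with a reordering buffer, in the work of Epstein, Levin and van Stee~\cite{ELS11}.

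\section{Preliminaries}

We assume $m\ge2$, and write $p(X)=\sum_{j\in X}p_j$ and $x_+=\max\{x,0\}$. A \emph{partial schedule} $\Sc$ assigns some of the jobs to machines, and a \emph{schedule} assigns all of them. The load of machine $i$ is $\ell_i(\Sc)$, the minimum load is $\lmin(\Sc)$, and $\OPT(\J)$ is the optimum for the job set $\J$. We let $\dist(\Sc,\Sc')$ be the number of machines that hold different sets of jobs in $\Sc$ and $\Sc'$. The parameter $\e$ is sufficiently small and $1/\e$ is an integer. The expression $\pe$ stands for a quantity bounded by $(1/\e)^c$ for an absolute constant $c$.

\subsection{Resilient schedules}

The \emph{deficit} of $\Sc$ at level $t$, and the optimal deficit of the instance, are
\[
D_\Sc(t)=\sum_{i=1}^m(t-\ell_i(\Sc))_+,\qquad D^*(t)=\min_{\Sc}D_\Sc(t).
\]
Thus $D_\Sc(t)$ is the volume of tiny jobs needed to bring all machines to load $t$.

\begin{definition}
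A schedule $\Sc$ is \textbf{$\rho$-resilient} if $D_\Sc(\tau)\le D^*(\rho\tau)$ for all $\tau>0$.
\end{definition}

This notion resembles approximate majorization~\cite{GMP05}. Every competitive algorithm is forced to produce such schedules.

\begin{lemma}\label{lm:necessary}
The schedules of a $\rho$-competitive algorithm with a finite migration factor are $\rho$-resilient. Consequently, every instance has a $\rho^*$-resilient schedule.
\end{lemma}

\begin{proof}
Let $\Sc$ be the schedule of the algorithm, and fix $\tau$. Release further jobs of total size $D^*(\rho\tau)$ that fill a schedule of optimal deficit up to level $\rho\tau$. Make them so small that none of the original jobs can be moved. The algorithm must reach minimum load $\tau$, so $D_\Sc(\tau)\le D^*(\rho\tau)$. The second statement follows because an instance has finitely many schedules and $D^*$ is continuous.
\end{proof}

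\subsection{Rounding procedure}

As in~\cite{GSV}, we round every size down to the grid
\[
\Gamma=\{(1+k\e)2^e:\ e\in\mathbb Z,\ k=0,\dots,1/\e-1\}.
\]
This affects the competitive ratio and the migration factor by a factor of at most $1+\e$, so the algorithms only see rounded sizes. All points of $\Gamma$ that are at least $x$ are multiples of a common number $g\in(\e x/2,\e x]$. Each interval $(x/2,x]$ contains $1/\e$ points of $\Gamma$, and hence
\begin{equation}\label{eq:grid}
\sum_{q\in\Gamma,\ q\le x}q\le 2x/\e .
\end{equation}

\subsection{Core jobs and small jobs}

For a job set $\A$ and $x>0$, let $V_\A(x)=\sum_{j\in\A}\min\{p_j/x,1\}$.

\begin{lemma}\label{lm:V}
If $V_\A(x)\ge m-1/2$, then $\OPT(\A)\ge x/2$.
\end{lemma}

\begin{proof}
Let each job of size at least $x/2$ form a group. Collect the other jobs greedily into groups of total size in $[x/2,x)$. Every group contributes at most $1$ to $V_\A(x)$, and the leftover contributes less than $1/2$. So there are more than $m-1$ groups.
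\end{proof}

Order the current jobs $\J$ by non-increasing size, breaking ties by arrival time, and denote this order by $\preceq$. Let
\[
\Psi(j)=\sum_{j'\preceq j}\min\{\e^2p_{j'}/p_j,\,1\}.
\]
This value grows by at least $\e^2$ from each job to the next. The \emph{core} is the prefix $\A=\{j:\Psi(j)\le m\}$, and the other jobs are \emph{small}. A job set $X$ is \emph{coarse} if all its jobs have size at least $\e^2\OPT(X)$. Subsets of coarse sets are coarse.

\begin{lemma}\label{lm:core}
The core $\A$ is coarse, and every small job has size at most $2\e^2\OPT(\A)$. When a job $j^*$ arrives or departs, the following hold.
\begin{enumerate}
\item At most $1/\e^2$ other jobs enter or leave the core. On an arrival they can only leave, and on a departure they can only enter.
\item If the core changes, every job that is small before or after the event has size at most $p_{j^*}$.
\end{enumerate}
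\end{lemma}

\begin{proof}
Let $j$ be the last core job and $x=p_j/\e^2$, so that $V_\A(x)=\Psi(j)\le m$. In a schedule of $\A$ with all loads above $x$, every machine would contribute at least $1$ to $V_\A(x)$, and the machine of $j$ would contribute more. Hence $\OPT(\A)\le x$. If instead $j$ is the first small job and $x=p_j/\e^2$, then $V_\A(x)>m-\e^2$, and Lemma~\ref{lm:V} gives $p_j\le2\e^2\OPT(\A)$.

The presence of $j^*$ raises $\Psi(j)$ by at most $1$ for $j\succ j^*$, and does not affect $\Psi(j)$ for $j\prec j^*$. A job that changes status therefore has $\Psi(j)\in(m-1,m]$ in the instance without $j^*$, which gives the first claim. If the core changes, some job $j\succeq j^*$ belongs to the old or the new core. Then all jobs before $j^*$ belong to both, which gives the second claim.
\end{proof}

So an event changes the core by at most $1+1/\e^2$ insertions and deletions of jobs of size at most $p_{j^*}$. We perform the deletions first. Then all intermediate sets are coarse.

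\section{Maintaining the core with $\pe$ migration.}\label{sec:core}

In this section $\A$ is a coarse set that changes one job at a time. We fix $\rho\in[17/16,3/2]$ such that every instance has a $\rho$-resilient schedule.

\paragraph*{\textbf{Invariants.}} The largest job on a machine (the first with respect to $\preceq$) is its \emph{leader}, and the other jobs are \emph{followers}. We maintain a schedule $\Sc$ of $\A$ with three properties.
\begin{itemize}
\item[(I1)] $D_\Sc(\tau)\le(1+\e)D^*(\rho\tau)$ for all $\tau\in\Gamma$.
\item[(I2)] Every machine has at most $1/\e^2$ followers.
\item[(I3)] For all $x>0$, the number of followers larger than $2x$ is at most $(V_\A(x)-m)_+$.
\end{itemize}
The purpose of (I3) is to make (I1) automatic at high levels.

\begin{lemma}\label{lm:high}
Let $b=\OPT(\A)$. If a schedule satisfies (I3), then all its followers have size at most $4b$. If moreover $b>0$, it satisfies (I1) for all $\tau\ge64b$.
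\end{lemma}

\begin{proof}
By Lemma~\ref{lm:V} we have $V_\A(x)<m$ for all $x>2b$, which gives the first claim. Let $H$ be the set of jobs larger than $4b$. They lie on distinct machines, and $V_\A(4b)<m$ implies $p(\A\setminus H)\le4b(m-|H|)$. For $\tau\ge64b$ we have $\rho\tau-4b\ge\tau$, so
\[
D^*(\rho\tau)\ge m\rho\tau-\sum_{j\in\A}\min\{p_j,\rho\tau\}
\ge\sum_{j\in H}(\rho\tau-p_j)_++(m-|H|)(\rho\tau-4b)\ge D_\Sc(\tau).\qedhere
\]
\end{proof}

A machine is \emph{tidy} if its followers have total size at most $\OPT(\A)$. As $\A$ is coarse, a tidy machine has at most $1/\e^2$ followers.

\begin{lemma}\label{lm:tidy}
Let $\Sc$ be a partial schedule and $X$ a set of machines. Without increasing the deficit at any level, we can turn $\Sc$ into a schedule in which the machines of $X$ and all changed machines are tidy. The number of changed machines outside $X$ is at most the number of jobs that $\Sc$ leaves unassigned or assigns to $X$.
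\end{lemma}

\begin{proof}
Repeatedly take an unassigned job, or a follower on an untidy machine of $X$, and put it on a least loaded machine. The receiving machine had load at most $\OPT(\A)$, so it is tidy afterwards. Hence tidy machines stay tidy, and each job moves at most once. An untidy machine still has load above $\OPT(\A)$ after losing one follower, since its leader is at least as large as that follower. By convexity, no move increases a deficit.
\end{proof}

\paragraph*{\textbf{Local exchanges.}} Until the end of Lemma~\ref{lm:restore} we fix a coarse set $\A$ with positive optimum, and we scale sizes and grid so that $\OPT(\A)=1$. Define
\[
M(\tau)=D^*(\rho\tau),\qquad \tau_k=1.03^k/\rho,\qquad M_k=M(\tau_k).
\]
The function $M$ is non-decreasing and $M_0=0$. Let $\kappa$ be the least integer with $\tau_{\kappa+1}\ge64$. It is bounded by an absolute constant. We will control the levels in
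\[
\T=\Gamma\cap[1/2,\tau_{\kappa+1}].
\]
They are all below $66$, so changing one machine changes the deficit at such a level by at most $66$. All job sizes and all levels in $\T$ are multiples of a number $g\in(\e^3/2,\e^3]$.

A partial schedule is \emph{slim} if every machine holds at most $101/\e^2$ jobs. A job set \emph{covers $n$ machines at level $y$} if it has $n$ disjoint subsets, each of total size at least $y$. For $y\le100$, inclusion-minimal such subsets form a slim partial schedule. Let $\gamma=1/200$.

\begin{lemma}\label{lm:exchange}
Let $1\le t\le100$. Let $\Pc$ and $\Qc$ be slim partial schedules of a set $\A'\subseteq\A$ on the same number of machines, and suppose that $f$ of their machines are marked in total. There are partitions $P_1\cup P_2$ of the machines of $\Pc$, $Q_1\cup Q_2$ of the machines of $\Qc$, and $A_1\cup A_2$ of $\A'$ such that, for $h=1,2$:
\begin{enumerate}
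\item all marked machines are in $P_1$ or $Q_1$, and $|P_1|\le\pe\cdot f$;
\item $|P_h|=|Q_h|$, and $A_h$ contains the jobs that $\Pc$ assigns to $P_h$;
\item if all machines of $Q_h$ have load at least $t'$, where $t'\le t$, then $A_h$ covers $|P_h|$ machines at level $t'-2\gamma t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a job \emph{fine} if it is smaller than $\gamma t$. Split the sizes in $[\gamma t,t)$ into a constant number of classes, within each of which sizes differ by a factor of at most $1+\gamma$. The sizes of at least $t$ form one more class. The \emph{signature} $\phi(X)$ of a job set $X$ lists the number of its jobs in each class, followed by the total size of its fine jobs divided by $g$.

Associate the vector $(1,\phi(X))$ with each machine of $\Pc$, where $X$ is its job set, and the vector $(0,\phi(\{j\}))$ with each job $j$ that $\Pc$ leaves unassigned. Do the same for $\Qc$ with the opposite sign. These integer vectors sum to zero. Their dimension $d$ is an absolute constant, and their entries are bounded in absolute value by some $N=\pe$.

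Partition this family into inclusion-minimal nonempty subfamilies of sum zero. The Steinitz lemma~\cite{GS80} states that, for any norm on $\mathbb R^d$, vectors of norm at most $N$ with sum zero can be ordered so that all partial sums have norm at most $dN$. In a minimal subfamily the nonempty partial sums are distinct. So it has at most $(2dN+1)^d=\pe$ members.

Let $P_1$ and $Q_1$ consist of the machines in the subfamilies that contain a marked machine. Let $A_1$ consist of the jobs represented by the vectors of $\Pc$ in these subfamilies. Define $P_2,Q_2,A_2$ from the remaining subfamilies. The first two claims follow. Moreover, $\phi(A_h)$ is coordinate-wise at least the signature of the jobs on $Q_h$.

For the third claim, imitate the machines of $Q_h$ one after another with jobs from $A_h$. Replace each job that is not fine by a job of the same class. If the fine jobs on the machine have total size $s$, replace them greedily by fine jobs of total size in $(s-\gamma t,s]$. A resulting set either contains a job of size at least $t$, or has total size at least $t'/(1+\gamma)-\gamma t\ge t'-2\gamma t$.
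\end{proof}

The next lemma is the main use of $\rho\ge17/16$. Its cost is governed by $M_k$, but its guarantee extends up to $\tau_{k+1}$, where $M$ may be far larger.

\begin{lemma}\label{lm:repair}
There is $G=\pe$, $G\ge1$, with the following property. For every slim partial schedule $\Sc$ of $\A$, every $k\in\{0,\dots,\kappa\}$ and every $\mu\ge1$, there is a slim partial schedule $\Sc^+$ with $\dist(\Sc,\Sc^+)\le G(M_k+\mu)$ and
\[
D_{\Sc^+}(\tau)\le\max\{M(\tau),\,D_\Sc(\tau)-\mu\}\qquad\text{for all }\tau\in\T\text{ with }\tau\le\tau_{k+1}.
\]
\end{lemma}

\begin{proof}
Let $t=\rho\tau_k\in[1,100]$. Let $\Rc$ be a schedule with $D_\Rc(\tau)\le M(\tau)$ for all $\tau\in\T$, for example a $\rho$-resilient one. Let $\Oc$ be a schedule with $D_\Oc(t)=M_k$. By Lemma~\ref{lm:tidy} we may assume that both are slim.

Mark the machines of $\Oc$ with load below $(1-\gamma)t$. There are at most $M_k/\gamma$ of them. Lemma~\ref{lm:exchange}, applied with $\Pc=\Rc$ and $\Qc=\Oc$, gives a set $I$ of at most $\pe\cdot M_k$ machines of $\Rc$ such that the set $\A'$ of jobs not on $I$ covers $m-|I|$ machines at level $(1-3\gamma)t$. Let $\Qc'$ be a slim partial schedule of $\A'$ witnessing this.

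Let $z=\lceil(66|I|+\mu)/g\rceil\ge|I|$. If $z\ge m$, take $\Sc^+=\Rc$. Otherwise, empty the $z$ least loaded machines of $\Sc$, and also every machine that holds a job outside $\A'$. Use $|I|$ of the emptied machines to copy the machines of $I$ exactly. The other $m-|I|$ machines form a slim partial schedule $\Pc'$ of $\A'$, in which we mark the emptied machines. Apply Lemma~\ref{lm:exchange} to $\Pc'$ and $\Qc'$. Refill the machines of $P_1$ with disjoint minimal subsets of $A_1$ of total size at least
\[
(1-5\gamma)t\ge\tfrac{39}{40}\cdot\tfrac{17}{16}\,\tau_k\ge\tau_{k+1}.
\]
The result is $\Sc^+$. At most $z+101|I|/\e^2$ machines were emptied, which gives the distance bound.

Let $\tau\in\T$ with $\tau\le\tau_{k+1}$. A machine of $\Sc^+$ with load below $\tau$ is either a copy of a machine of $I$, or an unchanged machine that was not among the $z$ least loaded in $\Sc$. If there is none of the second kind, then $D_{\Sc^+}(\tau)\le D_\Rc(\tau)\le M(\tau)$. Otherwise, each of those $z$ machines had load at most $\tau-g$ in $\Sc$, and $D_{\Sc^+}(\tau)\le D_\Sc(\tau)-zg+66|I|\le D_\Sc(\tau)-\mu$.
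\end{proof}

\paragraph*{\textbf{Restoring the deficits.}} If $M_k$ is large, we can only afford a fraction of this repair. The following lemma makes sense of such fractions.

\begin{lemma}\label{lm:mix}
There is $r=\pe$ with the following property. Let $\Sc_0,\dots,\Sc_K$ be slim partial schedules of $\A$, and let $\lambda_0,\dots,\lambda_K\ge0$ sum to $1$. Then there is a slim partial schedule $\tilde\Sc$ with
\[
\dist(\Sc_0,\tilde\Sc)\le r+\sum_k\lambda_k\dist(\Sc_0,\Sc_k),\qquad
D_{\tilde\Sc}(\tau)\le r+\sum_k\lambda_kD_{\Sc_k}(\tau)\quad\text{for all }\tau\in\T.
\]
\end{lemma}

\begin{proof}
The \emph{type} of job $j$ is $\min\{p_j,66\}$. There are $\pe$ types, and deficits at levels in $\T$ depend only on types. Consider variables $y_{ik}\ge0$ with $\sum_ky_{ik}=1$ for each machine $i$, where $y_{ik}=1$ means that $i$ uses its job set from $\Sc_k$. The number of jobs used of each type, the deficit at each level of $\T$, and the number of machines that differ from $\Sc_0$ are linear functions of $y$ with non-negative coefficients. Require these $r'=\pe$ functions to take the same values as at the point $y_{ik}=\lambda_k$.

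A vertex of the resulting polytope has at most $m+r'$ positive coordinates, so at most $r'$ machines are fractional. Leave those machines empty. A machine whose chosen set equals its set in $\Sc_0$ keeps its jobs. Every other machine receives, from the remaining jobs, jobs of the types in its chosen set. This is possible because no type is used more often than it occurs in $\A$. The claim holds with $r=66r'$.
\end{proof}

Define the \emph{excess} of $\Sc$ at level $\tau$ as $E_\Sc(\tau)=D_\Sc(\tau)-(1+\e)M(\tau)$.

\begin{lemma}\label{lm:restore}
Let $\Sc$ be a slim partial schedule with $E_\Sc\le400$ on $\T$. There is a slim partial schedule $\Sc^+$ with $E_{\Sc^+}\le0$ on $\T$ and $\dist(\Sc,\Sc^+)\le\pe$.
\end{lemma}

\begin{proof}
Let $\mu=400+r$ and $\Lambda=265\kappa G\mu/\e$. Let $k_0$ be the largest $k\le\kappa$ with $M_k\le\Lambda^k$. It exists because $M_0=0$.

For each $k$ with $k_0<k\le\kappa$, apply Lemma~\ref{lm:repair} to $\Sc$ with parameters $k$ and $M_k$. This gives $\Sc_k$ with $\dist(\Sc,\Sc_k)\le2GM_k$ and with $E_{\Sc_k}(\tau)\le\max\{-\e M(\tau),400-M_k\}$ for $\tau\le\tau_{k+1}$. Hence, on $\T$,
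\[
E_{\Sc_k}(\tau)\le400+\begin{cases}0&\text{if }\tau\le\tau_k,\\-\e M_k&\text{if }\tau_k<\tau\le\tau_{k+1},\\132GM_k&\text{if }\tau>\tau_{k+1}.\end{cases}
\]
Give $\Sc_k$ the weight $\Lambda^k/(\kappa M_k)\le1/\kappa$, and give the remaining weight to $\Sc_0=\Sc$. Lemma~\ref{lm:mix} yields $\tilde\Sc$ with $\dist(\Sc,\tilde\Sc)\le r+2G\Lambda^\kappa$ and
\[
E_{\tilde\Sc}(\tau)\le\begin{cases}\mu&\text{if }\tau\le\tau_{k_0+1},\\ \mu-\e\Lambda^k/\kappa+132G\Lambda^{k-1}&\text{if }\tau_k<\tau\le\tau_{k+1}\text{ and }k>k_0.\end{cases}
\]
Finally, apply Lemma~\ref{lm:repair} to $\tilde\Sc$ with parameters $k_0$ and $\mu$, and let $\Sc^+$ be the result. Its excess is at most $0$ at all levels up to $\tau_{k_0+1}$. This step changes at most $G(\Lambda^{k_0}+\mu)$ machines. So for $\tau_k<\tau\le\tau_{k+1}$ with $k>k_0$,
\[
E_{\Sc^+}(\tau)\le\mu-\frac{\e\Lambda^k}{\kappa}+132G\Lambda^{k-1}+66G(\Lambda^{k-1}+\mu)
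\le\Lambda^{k-1}\Big(265G\mu-\frac{\e\Lambda}{\kappa}\Big)=0.
\]
Since $\kappa$ is bounded by an absolute constant, the total distance is $\pe$.
\end{proof}

\paragraph*{\textbf{Bounding the migration.}} Algorithm~\ref{alg:core} combines these steps.

\begin{algorithm}[ht]
\caption{Core update}\label{alg:core}
\begin{algorithmic}[1]
\Require Coarse sets $\A$ and $\A'$ that differ in one job; a schedule $\Sc$ of $\A$ satisfying (I1)--(I3).
\If{$\OPT(\A')=0$}
\State remove the deleted job, or put the inserted job on an empty machine, and stop.
\EndIf
\State empty the machine of the deleted job, if any, and the machine of a largest follower of $\Sc$, if any. An inserted job stays unassigned.\label{st:empty}
\State apply Lemma~\ref{lm:restore} for the set $\A'$.\label{st:restore}
\State apply Lemma~\ref{lm:tidy}, with $X$ the set of machines emptied or changed so far.\label{st:tidy}
\State permute the job sets of the machines touched in Steps~\ref{st:empty}--\ref{st:tidy} so that no job larger than $4\max\{\OPT(\A),\OPT(\A')\}$ migrates.\label{st:permute}
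\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:update}
Let $p$ be the size of the inserted or deleted job. Algorithm~\ref{alg:core} returns a schedule $\Sc'$ of $\A'$ satisfying (I1)--(I3). It changes $\pe$ machines and migrates a volume of at most $\pe\cdot p$. All migrated jobs, and all followers in $\Sc$ and $\Sc'$, have size at most $4p/\e^2$.
\end{lemma}

\begin{proof}
Suppose that $\OPT(\A')=0$, so that $|\A'|<m$ and $|\A|\le m$. Then $\Sc$ has no followers, by (I3) if $|\A|<m$ and by (I1) if $|\A|=m$. So $\Sc'$ has no followers either. Such a schedule has optimal deficit at every level, and all claims hold.

Now scale so that $\OPT(\A')=1$. An insertion lowers $D^*(t)$ by at most $t$, and a deletion does not lower it. After Step~\ref{st:empty}, the excess on $\T$ is therefore at most $100(1+\e)+2\cdot66\le400$, and Lemma~\ref{lm:restore} applies. Every job that is unassigned after Step~\ref{st:restore} is new or was on a machine of $X$ in $\Sc$. So $\pe$ machines are touched in total, and they are all tidy in $\Sc'$. This proves (I2).

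Invariant (I1) holds on $\T$. This set contains a level in $[1/2,1/\rho]$, where $M$ vanishes. Hence $\lmin(\Sc')\ge1/2$, and (I1) also holds below $1/2$.

Next we prove (I3). If $x\le1/2$, all loads are at least $x$. A machine with $n\ge0$ followers larger than $2x$ then contributes at least $n+1$ to $V_{\A'}(x)$, and (I3) follows by summing over the machines. If $x>1/2$, a touched machine has no follower larger than $2x$, because it is tidy. The machine of a largest follower of $\Sc$ was touched. So the number of followers larger than $2x$ is now zero or has dropped by at least one, while $V_{\A'}(x)\ge V_\A(x)-1$. This proves (I3), and Lemma~\ref{lm:high} gives (I1) at the remaining levels.

Let $B=\max\{\OPT(\A),\OPT(\A')\}$. The larger of the two sets is coarse and contains the updated job, so $B\le p/\e^2$. By Lemma~\ref{lm:high}, jobs larger than $4B$ are leaders in both schedules, so Step~\ref{st:permute} is possible. Each touched machine then gives up at most $1+1/\e^2$ migrated jobs, each of size at most $4B$.
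\end{proof}

\section{A $(\rho^*+\e)$-competitive algorithm with $\pe$ migration.}\label{sec:arrivals}

It remains to place the small jobs. Let $s$ be their total size and $\qmax$ their largest size (zero if there are none). Given base loads $c_1,\dots,c_m$, the \emph{water level} is the largest $W$ with $\sum_i(W-c_i)_+\le s$.

\begin{lemma}\label{lm:water}
If the base loads are the loads of a schedule $\Sc$ of the core that satisfies (I1), then $W\ge\OPT(\J)/((1+\e)^2\rho)$.
\end{lemma}

\begin{proof}
Assume $t=\OPT(\J)>0$. Removing the small jobs from an optimal schedule shows that the core has $D^*(t)\le s$. Let $\tau$ be the largest point of $\Gamma$ with $\tau\le t/\rho$. Then $D_\Sc(\tau/(1+\e))\le D_\Sc(\tau)/(1+\e)\le s$, and $\tau\ge t/((1+\e)\rho)$.
\end{proof}

\paragraph*{\textbf{Description of the algorithm.}} On each machine we keep the small jobs in a stack on top of the core jobs. The \emph{height} of a small job is the total size of the jobs below it. We maintain that every height is at most the minimum load $\lmin$ of the whole schedule. When $j^*$ arrives, we do the following.
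\begin{enumerate}
\item Update the schedule of the core with Algorithm~\ref{alg:core}, one deletion or insertion at a time. The stacks stay on their machines.
\item While the highest stacked job has height above $\lmin$, move it to the top of a least loaded machine.
\item Put each job that has just become small, including $j^*$ if it is small, on top of a least loaded machine.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\e>0$, online machine covering has a $(\rho^*+\e)$-competitive algorithm with migration factor $\pe$. Its time per arrival is a function of $\e$ times a polynomial in $m$ and the input size.
\end{theorem}

\begin{proof}
In the second step $\lmin$ never decreases, so each job moves at most once and the condition on heights is restored. The third step preserves it. Every machine with a small job then has load at most $\lmin+\qmax$, which implies $W\le\lmin+\qmax$. By Lemmas~\ref{lm:core} and~\ref{lm:water}, the competitive ratio is $\rho+O(\e)$.

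Let $p=p_{j^*}$. If the core does not change, nothing migrates. Otherwise $\qmax\le p$, and the first and third steps migrate $\pe\cdot p$ by Lemmas~\ref{lm:core} and~\ref{lm:update}. Let $\Delta_i$ be the change in the core load of machine $i$. Only $\pe$ of these values are nonzero, and $\sum_i|\Delta_i|\le\pe\cdot p$.

Consider the second step, and let $a$ be the minimum load before the arrival. A job moved from a height above $a$ comes from a machine with $\Delta_i>0$, and such jobs have total size at most $\Delta_i+\qmax$ on that machine. Every other moved job goes to a machine of load below $a$. Since jobs are removed in order of non-increasing height, a machine that has lost a job never receives one. The receiving machine therefore has $\Delta_i<0$, and it receives at most $|\Delta_i|+\qmax$ before reaching load $a$. So the second step also migrates $\pe\cdot p$.

We turn to the implementation. In the scaling of Section~\ref{sec:core}, only the values $\min\{p_j,100\}$ matter, so the number of possible contents of a slim machine depends only on $\e$. The optimum of the core, the values $M(\tau)$, the schedules $\Rc$ and $\Oc$, and the minimal subfamilies in Lemma~\ref{lm:exchange} can thus be found by integer programs whose number of variables depends only on $\e$. Lenstra's algorithm~\cite{L83} solves them in the stated time. The other steps are greedy or use linear programming.

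Finally, we need not know $\rho^*$. Start with $\rho=17/16$. Whenever no schedule $\Rc$ with $D_\Rc\le M$ on $\T$ exists, increase $\rho$ by $\e$ and repeat the current core update. This only relaxes (I1). By Lemma~\ref{lm:necessary} we always have $\rho\le\rho^*+\e\le3/2$. Rescaling $\e$ by a constant finishes the proof.
\end{proof}

\begin{remark}
The proof gives ratio $\rho+\e$ for every $\rho\in[17/16,4/3]$ such that all instances have $\rho$-resilient schedules. Hence $\rho^*$ is the least such $\rho$. By Lemma~\ref{lm:necessary}, even a migration factor that grows arbitrarily fast with $m$ cannot give a ratio below $\rho^*$ for all $m$.
\end{remark}

\section{Departures with migration $\Theta(\log m)$.}

Section~\ref{sec:core} already handles deletions from the core. The new difficulty lies with the small jobs. All jobs below some size may depart without ever paying for a move of a much larger small job. So every prefix of the small jobs must be well distributed on its own.

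\subsection{A $(\rho^*+\e)$-competitive algorithm}

\begin{lemma}\label{lm:sand}
Given base loads $c_i\ge0$ and jobs with sizes in $\Gamma$, we can maintain an assignment in which every machine $i$ receives a volume of at least
\[
(W-c_i)_+/(1+\e)^2-2\qmax/\e,
\]
where $W$ is the water level. Inserting or deleting a job of size $p$ migrates a volume of $O(\e^{-2}\log m)\cdot p$. Changing one base load from $c$ to $c'$ migrates $O(\e^{-2}\log m)\cdot(\max\{c,c'\}+\qmax)$.
\end{lemma}

\begin{proof}
Keep the machines ranked so that $c_{(1)}\le\dots\le c_{(m)}$. Water poured over the base loads reaches rank $r$ when its volume is $\sigma_r=\sum_{r'<r}(c_{(r)}-c_{(r')})$. With $n(y)=|\{r:\sigma_r\le y\}|$, we have
\begin{equation}\label{eq:water}
(W-c_{(r)})_+=\int_{[\sigma_r,s)}\frac{dy}{n(y)}.
\end{equation}

Let $n_0=0$ and $n_k=\min\{m,\lfloor(1+\e)n_{k-1}\rfloor+1\}$. This sequence reaches $m$ after $K=O(\e^{-1}\log m)$ steps. The \emph{block} $B_k$ consists of the ranks $n_{k-1}+1,\dots,n_k$. For $k<K$ we have $n_k/|B_k|\le1+1/\e$. Let $s_0=0$, $s_K=\infty$, and
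\[
s_k=\frac1{|B_k|}\sum_{r\in B_k}\sigma_{r+1}\qquad(1\le k<K).
\]
The interval $Y_k=[s_{k-1},s_k)$ is the $k$-th \emph{layer}. Lay the jobs along $[0,s)$ by non-increasing size, and let $I_q$ be the interval occupied by size $q$. Spread the volume in layer $h$ evenly over the first $n_h$ ranks. This gives each machine of $B_k$ the \emph{share}
\[
e_{k,q}=\sum_{h\ge k}|I_q\cap Y_h|/n_h
\]
of size $q$, and $\sum_k|B_k|e_{k,q}=|I_q|$. Block $B_k$ gets a quota of $\lfloor|B_k|e_{k,q}/q\rfloor$ jobs of size $q$, split as evenly as possible among its machines. The quota of each such machine is thus $\lfloor e_{k,q}/q\rfloor$ or $\lceil e_{k,q}/q\rceil$. Jobs not needed to fill the quotas stay wherever they are.

\emph{The guarantee.} For $y\in Y_h$ with $h\ge2$ we have $y\ge\sigma_{n_{h-2}+2}$, so $n_h\le(1+\e)^2(n_{h-2}+2)\le(1+\e)^2n(y)$. The last bound also holds for $h=1$, since $n_1=1$. For $r\in B_k$ we have $s_{k-1}\le\sigma_r$. Comparing with~\eqref{eq:water} gives $\sum_qe_{k,q}\ge(W-c_{(r)})_+/(1+\e)^2$. By~\eqref{eq:grid}, rounding loses at most $2\qmax/\e$.

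\emph{Insertions and deletions.} A unit change in the quota of a block is realized by a unit change in the quota of one machine. Each unit of increase moves at most one job, and one more move may be needed to replace a deleted job. An update of size $p$ does not affect larger sizes, and it shifts the rest of the line by at most $p$. So a volume of at most $Kp$ changes layer, and the values $|B_k|e_{k,q}$ change by $O(Kp)$ in total. Rounding adds at most one job for each block and each size $q\le p$, which is a volume of $O(Kp/\e)$ by~\eqref{eq:grid}.

\emph{Changing a base load.} Let $C=\max\{c,c'\}$. Remove the machine from the ranking and reinsert it. The sorted base loads change by amounts $\delta_r$ with $\sum_r|\delta_r|\le C$. Hence $\sigma_{r+1}$ changes by at most $r|\delta_{r+1}|+C$, and each $s_k$ changes by at most $(2+1/\e)C$. As above, updating the quotas of the blocks costs $O(K(C+\qmax)/\e)$.

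It remains to account for the at most $K$ machines that change block. Every block loses and gains at most one machine, and the entering machine inherits the quotas of the leaving one. The boundary between $B_h$ and $B_{h+1}$ is crossed at most twice. If it is crossed, the updated machine has rank above $n_h$ before or after the change, so $c_{(n_h+1)}\le C$. Crossing this boundary changes the shares of a machine by a total of at most
\[
s_h/n_h\le\sigma_{n_h+1}/n_h\le c_{(n_h+1)}\le C.
\]
Rounding adds $O(\qmax/\e)$ for each machine that changes block. The total cost is again $O(K(C+\qmax)/\e)$.
\end{proof}

\begin{theorem}\label{thm:dynamic}
For every $\e>0$, online machine covering with departures has a $(\rho^*+\e)$-competitive algorithm with migration factor $\pe\cdot\log m$. Its running time is as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Maintain the schedule $\Sc$ of the core as in Theorem~\ref{thm:main}, and the small jobs by Lemma~\ref{lm:sand}. As the base load $c_i$, use the maximum of $(1-\e)\ell_i(\Sc)$ and the size of the leader of machine $i$ (zero for an empty machine). Since $(1-\e)\ell_i(\Sc)\le c_i\le\ell_i(\Sc)$, the water level is at least $1-\e$ times the one in Lemma~\ref{lm:water}. Also $2\qmax/\e\le4\e\OPT(\J)$ by Lemma~\ref{lm:core}. So the ratio is $\rho^*+O(\e)$.

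Consider an event of size $p$. If the core does not change, we perform one insertion or deletion in Lemma~\ref{lm:sand}. Otherwise $\qmax\le p$ throughout, and we perform $\pe$ insertions, deletions and changes of base loads. It suffices to show that every base load that changes is at most $\pe\cdot p$ before and after the change.

By (I2) and Lemma~\ref{lm:update}, the followers of a machine have total size at most $4p/\e^4$ before and after each core update. Suppose that the machine holds a job larger than $4p/\e^5$ at one of these two moments. That job does not migrate, so it is the leader at both, and $c_i$ equals its size at both. If there is no such job, both values of $c_i$ are at most $8p/\e^5$.
\end{proof}

\subsection{A matching lower bound for the migration factor}

\begin{theorem}\label{thm:lower}
If an algorithm for online machine covering with departures on $m$ machines is $R$-competitive and has migration factor $\beta$, then $R(1+\beta)\ge H_m=\sum_{i=1}^m1/i$.
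\end{theorem}

\begin{proof}
Let $L\ge2$ be an integer and $N=L^m$. First release $m-1$ \emph{pedestal} jobs of sizes $L,L^2,\dots,L^{m-1}$. Then release $N$ \emph{batches}, each of total size $1$, where batch $k$ consists of jobs of size $q_k$. Choose $q_1<\dots<q_N$ so that $\beta q_k<q_{k+1}$, $\beta q_N<L$, and each $1/q_k$ is a multiple of $m!$.

The pedestals cannot move once the batches start. Number the machines by non-decreasing size of their largest pedestal, taken as zero if there is none. At most $m-i$ machines hold a pedestal of size at least $L^i$. So the pedestals on machine $i$ have total size at most $2L^{i-1}$.

Fix $i\in\{1,\dots,m\}$ and a multiple $k$ of $L^i$ with $0<k\le N$. Consider the moment when batch $k$ is complete, and call the last $L^i$ batches the \emph{window}. The input could now continue with the departure of all older batches, and these departures cannot move any job of the window. The optimum would then be at least $L^i/i$: give each of the $m-i$ largest pedestals its own machine, and split the window evenly over the other $i$ machines. Hence, at that moment, machine $i$ already holds jobs of the window of total size at least
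\[
L^i\Big(\frac1{iR}-\frac2L\Big).
\]

Now follow the input in which nothing departs. For fixed $i$, the windows partition the batches. So the batch jobs that are on machine $i$ at some time have total size at least $N(1/(iR)-2/L)$. A job that visits $n$ machines migrates at least $n-1$ times, and the total volume migrated during the batches is at most $\beta N$. Summing over $i$ gives
\[
N\Big(\frac{H_m}{R}-\frac{2m}{L}\Big)\le N+\beta N .
\]
The theorem follows as $L\to\infty$.
\end{proof}

By Theorems~\ref{thm:dynamic} and~\ref{thm:lower}, for every fixed $R>\rho^*$ the optimal migration factor of an $R$-competitive algorithm with departures is $\Theta(\log m)$.

\appendix
\section{An explicit bound on $\rho^*$}\label{app}

We show that every instance has a $5/4$-resilient schedule. By the remark after Theorem~\ref{thm:main}, this gives $\rho^*\le5/4$. None of the theorems above depends on this appendix. Arguing by domination in a minimal counterexample is classical in the analysis of LPT~\cite{DFL82,CKW92}.

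Here we allow $m=1$, identify a machine with its job set, and use the same letter for a job and its size. A schedule is \emph{leximin} if its non-decreasingly sorted load vector is lexicographically maximal. It then also maximizes this vector after all loads are truncated at a common value. Its restriction to any subset of the machines is leximin for the jobs on them.

\begin{lemma}\label{lm:leximin}
If all jobs are smaller than $16/5$ and $\Sc$ is leximin, then $D_\Sc(4)\le D^*(5)$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest machines. A machine of $\Sc$ is \emph{low} if its load is below $4$. There are at least two low machines, since $D^*(5)\ge5-\OPT$. A job is a \emph{crumb} if its size is at most $1$, and \emph{big} otherwise. Let $s$ be the total size of the crumbs.

The \emph{gap} of a machine $X$ is $(5-p(X))_+$. Let $\Oc$ be a schedule of the big jobs with minimum total gap $\Delta$, so that $D^*(5)\ge\Delta-s$. Jobs that share a machine of $\Oc$ are \emph{partners}. In an instance with optimum below $4$, putting jobs of total size $y$ on a least loaded machine lowers the total gap by at least $\min\{y,1\}$. We call this \emph{dumping}. We use three rules.

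\medskip\noindent\textbf{Rule 1.} If two machines of $\Sc$ are split as $X\cup X'$ and $Y\cup Y'$, then $p(X)<p(Y)$ and $p(X')<p(Y')$ cannot both hold.

Otherwise the machines $X\cup Y'$ and $Y\cup X'$ would improve $\Sc$.

\medskip\noindent\textbf{Rule 2.} Say that a machine \emph{dominates} a job set $C$ if it has disjoint subsets, one for each job of $C$, each at least as large as that job. No set $C$ of big jobs with $p(C)\ge4$ is dominated both by a machine of $\Sc$ and by a machine of $\Oc$.

Otherwise, in both schedules we can exchange the jobs of $C$ with these subsets and remove the machine along with $C$, without lowering any other load. A leximin schedule of the remaining instance has the same low loads as $\Sc$. Indeed, it is no worse because of the exchange, and it is no better because $C$ can be added back as a machine. Dumping the crumbs on what remains of $\Oc$ gives deficit at most $\Delta-s$. This is a smaller counterexample.

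\medskip\noindent\textbf{Rule 3.} Let $L$ be a low machine. Take one \emph{bin} of size $y$ for each big job $y\in L$, and arbitrarily many bins of size $1$. When jobs are distributed over the bins, each bin \emph{yields} the minimum of its size and its content. Suppose that we rearrange $\Oc$ and close one machine, leaving a set $Z$ of big jobs unassigned and total gap $\Delta-\delta$ on the other machines. Then $\delta$ plus the yield of any distribution of $Z$ is less than $4$. The same holds if we close two machines and discard the jobs of a non-low machine of $\Sc$ that has no crumbs.

Suppose not. We may assume that each job of $Z\cap L$ is alone in its own bin, since exchanging it with the content of that bin, or moving surplus jobs to unit bins, does not lower the yield. Replace every other big job of $L$ by the content of its bin. The instance without $L$ (and without the discarded machine) still has optimum below $4$. Dump the contents of the unit bins and the crumbs outside $L$. The resulting deficit is at most $\Delta-s+p(L)-4\le D^*(5)-(4-p(L))$. Removing $L$ lowers $D_\Sc(4)$ by exactly $4-p(L)$, so we have a smaller counterexample.

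\medskip
By Rule 3, every machine of $\Oc$ has at most three jobs. Also, no low machine has a job $x\ge3$, because closing the machine of $x$ in $\Oc$ would give gap plus yield at least $x+1$. We need one more fact.
\begin{itemize}
\item[($*$)] Let $j\le3$ be a big job whose machine in $\Oc$ is not a pair of load at least $4$. The gap of this machine, plus the best yield of the partners of $j$ from one bin of size $x\ge1$ and one unit bin, is at least $1+\min\{x,(5-j)/2\}$.
\end{itemize}
This is clear if $j$ has no partner. With one partner, the gap exceeds $1$, and we get at least $\min\{5-j,1+x\}$. With two, the smaller one fills the unit bin, and the larger one plus the gap is at least $(5-j)/2$.

Some machine $H$ of $\Sc$ has load above $5$, as otherwise $D^*(5)=D_\Sc(5)\ge D_\Sc(4)$. Let $v$ be its smallest job and $U=p(H)-v>0$. Let $L$ be any low machine, with load $\ell$. Rule 1 gives $U\le\ell$, so $v>1$. It also shows that no subset of $L$ has total size in $(\ell-U,v)$. This interval is longer than $1$, so adding crumbs one at a time cannot cross it. Hence the big jobs of $L$ have total size at least $U$. If $U\ge3$, each of them is at least $v$.

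\medskip\noindent\textbf{Case 1: $H=\{u,v\}$.} By Rule 2, the jobs $u$ and $v$ are not partners, and neither has a partner with which it sums to at least $4$. Close their two machines and discard $H$. If $u\le3$, using ($*$) twice with $x=1$ contradicts Rule 3. If $u>3$, then $u$ is alone in $\Oc$, with gap above $9/5$. Moreover, $L$ has at least two big jobs, each of size at least $v>9/5$, so $v<2$. Now ($*$) gives at least $5/2$ for $v$, again contradicting Rule 3.

\medskip\noindent\textbf{Case 2: $|H|\ge3$, and some low machine $L$ has at most two big jobs.} Here $U>10/3$, so $L$ has exactly two big jobs $x\ge y\ge v$, and $x\ge U/2>(5-v)/2$. Since $U$ exceeds every job, $H$ dominates every pair containing $v$. By Rule 2, fact ($*$) applies to $v$. Putting $v$ in bin $y$, we get at least $v+1+(5-v)/2>4$, contradicting Rule 3.

\medskip\noindent\textbf{Case 3: $|H|\ge3$, and every low machine has three big jobs.} Let those of $L$ be $y_1\le y_2\le y_3<2$. By Rule 1, each job of $H$ is at most $y_1<4/3$ or larger than $2$. Since $U<4$, either $H$ has four jobs, all at most $y_1$, or $H$ has three jobs, two of which are at most $y_1$.

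We claim that $H$ has jobs $w\le w'\le y_1$ that are not partners. This is clear if $|H|=4$. Let $|H|=3$, and suppose that its two smallest jobs are partners. If their machine in $\Oc$ has load below $4$, unit bins contradict Rule 3. Otherwise these two jobs, together with the smaller of the third jobs of the two machines, contradict Rule 2.

Split $H$ into $\{w,w'\}$ and the rest. Both parts exceed $2$. Call their sizes $h\ge h'$, so that $h>5/2$. By Rule 1, no subset of $L$ has total size in $(\ell-h,h')$, an interval longer than $1$. Starting from $y_3<h'$ and adding the crumbs of $L$, we obtain $y_1+y_2\ge h$. Thus, for every low machine,
\[
5/4<y_2\le y_3<3/2 .
\]

By Rule 3, both $w$ and $w'$ have a partner. By Rule 2, neither lies in a pair of load at least $4$ in $\Oc$. Put the largest partner of $w$ and the largest partner of $w'$ alone on one of their two machines, and close the other. The set $Z$ consists of $w$, $w'$ and their second partners, if any. If the new machine has load at least $5$, each old machine contributes at least $2$ to $\delta$ plus the yield from unit bins, contradicting Rule 3. So its load is below $5$, and $\delta+p(Z)\ge5$. Put $w'$ in bin $y_1$, put $w$ in a unit bin, and put the second partners in bins $y_2$ and $y_3$. By Rule 3 the bins overflow by more than $1$ in total. Hence some second partner $z$ satisfies $z>y_2+1-w/2$, which implies
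\[
z>3/2\qquad\text{and}\qquad z+w>11/4.
\]
Its machine in $\Oc$ is $\{\bar z,z,\bar w\}$ with $\bar z\ge z$ and $\bar w\in\{w,w'\}$. Moving $\bar w$ to a machine of load below $4$ cannot improve $\Oc$. Therefore $\bar z+z<4$, and $z<2$.

Let $\{z\}\cup F$ be the machine of $z$ in $\Sc$. As $3/2<z<2$, it is neither low nor equal to $H$. Rule 1, applied with $H$ and with $L$, gives $h\le p(F)\le\ell-y_3<11/4$. If $F$ had a crumb, we could move that crumb to $L$, combine $z$ with the part $h$ of $H$, and combine the rest of $F$ with the part $h'$. Both new machines would have load above $4$, so $\Sc$ would improve. Thus $F$ consists of one or two big jobs.

If $F$ is a single job, it is smaller than $\bar z+\bar w$, and the set $\{z\}\cup F$ contradicts Rule 2. Otherwise $F=\{f_1,f_2\}$ with $f_1\ge f_2$, so $f_1>5/4$ and $f_2<11/8$. Let $C$ consist of $z$, the smaller of $f_1$ and $\bar z$, and the smaller of $f_2$ and $\bar w$, preferring jobs of $F$ in ties. These are three distinct jobs, and both machines of $z$ dominate $C$. If we chose $\bar z$, then $p(C)>3/2+3/2+1$. If we chose $f_1$ and $\bar w$, then $p(C)>11/4+5/4$. If we chose $f_1$ and $f_2$, then $C$ is a machine that is not low. So $p(C)\ge4$, contradicting Rule 2.
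\end{proof}

\begin{lemma}
Every instance has a $5/4$-resilient schedule.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $b=\OPT$. If all jobs are smaller than $4b/5$, take a leximin schedule. Its deficit vanishes at levels $\tau\le b$. For $\tau>b$, scale so that $\tau=4$ and apply Lemma~\ref{lm:leximin}.

Otherwise, give a job $u\ge4b/5$ its own machine, and schedule the other jobs by induction. Fix $\tau$ and let $t=5\tau/4$. It suffices to show that removing $u$ and one machine lowers $D^*(t)$ by at least $(\tau-u)_+$. In a schedule attaining $D^*(t)$, remove $u$ and its machine, and put the other jobs of that machine on a least loaded remaining machine. The deficit does not grow, which settles the case $\tau\le u$. The removed machine or the receiving machine had load at most $b$. So for $\tau>u$ the deficit drops by at least $\min\{t-u,t-b\}\ge\tau-u$.
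\end{proof}

\end{document}
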